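# A short proof of the Benson–Iyengar–Krause theorem on stable module categories over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar and Krause constructed a compactly generated stable module category for a finite group over any commutative ring, described its compact objects, and proved local–global principles for it. We give a short proof using functors that preserve filtered colimits of modules. It needs no purity, no Brown representability and no general theorem on compact objects. We also show that their description of the compact objects needs the words "up to direct summands".

## 1. The theorem

Let $G$ be a finite group of order $n$ and $k$ a commutative ring. A $kG$-module is *weakly injective* if it is injective relative to the $k$-split short exact sequences. It is *cw-injective* if it is a filtered colimit of weakly injective modules.

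Write $\mathsf{StMod}(kG)$ for the category of all modules modulo the maps that factor through weakly injective modules. Write $\mathsf{stmod}(kG)$ for its full subcategory of objects isomorphic to finitely presented modules, and $\mathsf{StMod}^{\mathrm{cw}}(kG)$ for its Verdier quotient by the cw-injective modules. A subscript $(m)$ means that all integers coprime to $m$ are inverted.

**Theorem.**

1. *$\mathsf{StMod}^{\mathrm{cw}}(kG)$ is a compactly generated triangulated category.*
2. *The functor $\mathsf{stmod}(kG)\to\mathsf{StMod}^{\mathrm{cw}}(kG)$ is fully faithful. The compact objects are exactly the direct summands of objects in its image.*
3. *The functor $k_{(n)}\otimes_k-:\mathsf{StMod}^{\mathrm{cw}}(kG)\to\mathsf{StMod}^{\mathrm{cw}}(k_{(n)}G)$ is an equivalence of triangulated categories.*
4. *An object of $\mathsf{StMod}^{\mathrm{cw}}(kG)$ is zero if and only if its image in $\mathsf{StMod}^{\mathrm{cw}}(k_{(p)}G)$ is zero for every prime $p$ dividing $n$.*
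5. *A module $M$ is cw-injective if and only if $M_{\mathfrak m}$ is cw-injective over $k_{\mathfrak m}G$ for every maximal ideal $\mathfrak m$ of $k$.*

As in [BIK], "compactly generated" means that the category has coproducts and a set of compact objects contained in no proper localising subcategory. We also prove that the cw-injective modules form a localising subcategory and that the quotient has small Hom sets.

Parts (1)–(4) are the main theorem of Benson, Iyengar and Krause [BIK, Theorem 1.1], and (5) is their Theorem 1.2. Their separate theorem on homotopy categories is not treated here.

**A necessary correction.** In [BIK], part (2) is stated without direct summands, because $\mathsf{stmod}(kG)$ is asserted there, before Lemma 5.5, to be thick. Whenever it is thick, (2) is exactly their statement. In general the printed statement is false: Section 4 gives a counterexample with $k=\mathbb Z$ and $G=C_6$. The form above is what their argument proves.

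### The previous proof, and what is new

The simplest earlier proof I know is the original one. Later work such as [Ba, DG, Kr] concerns different categories, built from lattices or perfect complexes. The present proof differs from the original as follows.

- **Parts (3)–(5).** For (3), [BIK] constructs auxiliary modules $\varGamma_nM$ and expresses them as colimits of weakly injective pushouts (Theorem 3.2). For (4) and (5), it characterises cw-injectivity by purity (Theorem 4.4), proves closure under products and pure submodules (Corollary 4.5), and proves a descent result (Proposition 6.5). Here a single identity, equation (B), replaces all of this.
- **Part (2).** [BIK] quotes Neeman's description of compact objects [N1, Lemma 2.2], whose standard proof inductively cuts an infinite cell object down to a finite one. Here we only compare two homological functors that agree on finitely presented modules.
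- **Part (1).** [BIK] quotes Bousfield localisation theorems [N2, 9.1.16 and 9.1.19], and through them Brown representability. Here one increasing union of modules suffices.

The contribution is this shorter route and the correction to (2). The tools are classical. The criterion in Step 1 is an instance of an argument of Lenzing [L] and is also [BIK, Lemma 4.2]; we prove it. The tower in Step 3 is the usual small object construction, as used by Miller [M] and Rickard [R]. Extending a homology theory from finite objects by a colimit, as in Step 4, is an idea from topology [HPS, §2.3].

## 2. Conventions

We use Happel's triangulation of the stable category of a Frobenius category [H, §I.2] and Verdier's construction of quotients by fractions [N2, §2.1]. Both are needed to state the theorem.

**The stable category.** Put $\mathsf T=\mathsf{StMod}(kG)$ and write $[M,N]$ for its Hom groups. Let $IM=kG\otimes_kM$, with $G$ acting on the first factor. Induction is both left and right adjoint to forgetting the $G$-action. The adjunction maps

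$$\iota:M\to IM,\quad m\mapsto\sum_{g}g\otimes g^{-1}m,\qquad\qquad \pi:IM\to M,\quad g\otimes m\mapsto gm$$

are a $k$-split injection and a $k$-split surjection, and $\pi\iota=n$.

Thus the $k$-split sequences form a Frobenius exact structure, whose projective and injective objects are the summands of the modules $IM$. A map is zero in $\mathsf T$ if and only if it factors through $\iota$, or equivalently through $\pi$. Hence

$$[M,N]=\operatorname{coker}\bigl(\operatorname{Hom}_{kG}(M,IN)\xrightarrow{\ \pi\ }\operatorname{Hom}_{kG}(M,N)\bigr).\tag{A}$$

In particular, direct sums of modules are coproducts in $\mathsf T$.

The suspension is $\Sigma M=\operatorname{coker}\iota$, with inverse $\ker\pi$. For $f:M\to N$, let $\operatorname{Cone}f$ be the pushout of $f$ and $\iota$. There is a $k$-split exact sequence

$$0\to N\to\operatorname{Cone}f\to\Sigma M\to0.$$

The exact triangles are those isomorphic to some $M\to N\to\operatorname{Cone}f\to\Sigma M$, and every $k$-split short exact sequence gives one.

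Both $I$ and $\operatorname{Cone}$ commute with filtered colimits. A module is finitely presented over $kG$ if and only if it is so over $k$. Therefore $I$, $\Sigma^{\pm1}$ and $\operatorname{Cone}$ preserve finite presentation.

**Finitely presented modules.** Fix a set $\mathcal P$ of representatives of the finitely presented modules. The following elementary facts hold over any ring. Filtered colimits of modules are always formed in the module category.

**(F1)** For $X\in\mathcal P$, the functor $\operatorname{Hom}(X,-)$ preserves filtered colimits. Every module $M$ is the colimit over the filtered category of maps $X\to M$ with $X\in\mathcal P$. Likewise, every homomorphism is a filtered colimit of homomorphisms between finitely presented modules: view it as a module over the ring of triangular $2\times2$ matrices.

**(F2)** An additive functor $F$ from finitely presented modules to abelian groups extends to an additive functor
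$$M\longmapsto\operatorname*{colim}_{X\to M,\ X\in\mathcal P}F(X)$$
on all modules, and this extension preserves filtered colimits. Indeed, an element of its value on $\operatorname{colim}M_j$, or an equation between two elements, involves only finitely many maps from finitely presented modules. So it already occurs at some $M_j$. (See also [MR, §10].)

An additive functor that preserves filtered colimits also preserves direct sums.

## 3. The proof

### Step 1. Detecting cw-injective modules

**Lemma.** *For $X\in\mathcal P$, the $k$-linear functor $[X,-]$ preserves filtered colimits, and its values are killed by $n$. A module $M$ is cw-injective if and only if $[X,M]=0$ for all $X\in\mathcal P$.*

*Proof.* The first sentence follows from (A), (F1) and $\pi\iota=n$. It implies that $[X,-]$ vanishes on cw-injective modules.

Conversely, suppose that all $[X,M]$ vanish. Then every map $X\to M$ factors through $IX$, which is finitely presented and weakly injective. So in the filtered category of (F1), every object maps to one with weakly injective source. The latter objects therefore form a cofinal filtered full subcategory, and the colimit over it is $M$. ∎

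Consequently the objects of $\mathcal P$ are compact in $\mathsf T$, and the cw-injective modules form a localising subcategory $\mathsf V$, closed under summands. Call a map of $\mathsf T$ a *cw-equivalence* if its cone lies in $\mathsf V$. Since $\Sigma^{\pm1}$ preserves finite presentation, these are exactly the maps that induce isomorphisms on $[X,-]$ for all $X\in\mathcal P$.

### Step 2. Localising the coefficients: parts (3), (4) and (5)

Let $S\subseteq k$ be a multiplicative set. Localisation and restriction along $k\to S^{-1}k$ both commute with $I$, $\iota$ and colimits. So they preserve cones, weak injectivity and cw-injectivity, and they induce exact functors between the quotient categories.

Restriction followed by localisation is naturally isomorphic to the identity. In particular, an $S^{-1}kG$-module is cw-injective if and only if it is cw-injective over $kG$.

The module $S^{-1}M$ is the filtered colimit of copies of $M$ along multiplication by elements of $S$. The Lemma therefore gives

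$$[X,S^{-1}M]=S^{-1}[X,M]\qquad(X\in\mathcal P),\tag{B}$$

compatibly with the maps from $[X,M]$.

*Proof of (3).* Integers coprime to $n$ act invertibly on $[X,M]$. By (B), the natural map $M\to M_{(n)}$ is a cw-equivalence. Thus localisation and restriction are mutually inverse on the quotient categories.

*Proof of (4).* An abelian group killed by $n$ is the direct sum of its localisations at the primes dividing $n$. By (B), the natural map

$$M\longrightarrow\bigoplus_{p\mid n}M_{(p)}\tag{C}$$

is a cw-equivalence. So $M$ is cw-injective if and only if each $M_{(p)}$ is.

*Proof of (5).* The $k$-module $[X,M]$ is zero if and only if all its localisations at maximal ideals are zero. Apply (B) and the Lemma. ∎

### Step 3. Compact generation: part (1)

Let $\mathsf L$ be the localising subcategory of $\mathsf T$ generated by $\mathcal P$. It is compactly generated by definition, and it contains $\mathsf{stmod}(kG)$. We show that $\mathsf L\to\mathsf T/\mathsf V$ is an equivalence. This proves (1), the smallness of the Hom sets, and the first sentence of (2).

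*Fully faithful.* The objects $A$ with $[A,\mathsf V]=0$ form a localising subcategory containing $\mathcal P$, and hence containing $\mathsf L$. So for $A\in\mathsf L$ the functor $[A,-]$ inverts cw-equivalences.

A morphism $A\to N$ in the quotient is a fraction $s^{-1}f$ with $s$ a cw-equivalence. It is zero exactly when $tf=0$ for some cw-equivalence $t$. Hence $[A,N]\to\operatorname{Hom}_{\mathsf T/\mathsf V}(A,N)$ is bijective.

*Essentially surjective.* Given a module $M=M_0$, define $M_0\subseteq M_1\subseteq\cdots$ by

$$P_i=\bigoplus_{X\in\mathcal P}\ \bigoplus_{X\to M_i}X,\qquad M_{i+1}=\operatorname{Cone}(P_i\to M_i),\qquad V=\bigcup_iM_i.$$

Each map $[X,M_i]\to[X,M_{i+1}]$ is zero, so $V\in\mathsf V$ by the Lemma.

The inclusions are $k$-split, with quotients $\Sigma P_i\in\mathsf L$. By induction, $A_i=M_i/M$ lies in $\mathsf L$. As a $k$-module, $V=M\oplus\bigoplus_i\Sigma P_i$. The exact sequence

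$$0\to\bigoplus_iA_i\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_iA_i\to V/M\to0$$

is $k$-split: send the $k$-summand $\Sigma P_i$ of $V/M$ to its copy in $A_{i+1}$. Thus $V/M\in\mathsf L$.

The $k$-split sequence $0\to M\to V\to V/M\to0$ now gives a cw-equivalence $\Sigma^{-1}(V/M)\to M$ with source in $\mathsf L$. ∎

### Step 4. Compact objects: part (2)

We work in $\mathsf L$. Summands of finitely presented modules are compact by the Lemma. Conversely, let $C$ be compact in $\mathsf L$. For any module $M$, put

$$H(M)=\operatorname*{colim}_{X\to M,\ X\in\mathcal P}[C,X].$$

Composition gives a natural map $\varepsilon_M:H(M)\to[C,M]$, which is bijective when $M$ is finitely presented.

By (F2), $H$ preserves filtered colimits and direct sums. In particular,
$$H(IM)=\operatorname*{colim}_{X\to M}\,[C,IX]=0,$$
so $H$ is a functor on $\mathsf T$.

This functor is homological. To see this, write $f:M\to N$ as a filtered colimit of maps $f_j:X_j\to Y_j$ between finitely presented modules. Then $H(M)\to H(N)\to H(\operatorname{Cone}f)$ is the filtered colimit of the exact sequences

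$$[C,X_j]\to[C,Y_j]\to[C,\operatorname{Cone}f_j],$$

so it is exact.

Thus $H$ and $[C,-]$ are homological functors on $\mathsf L$ that preserve direct sums. By the five lemma, the objects $A\in\mathsf L$ for which all $\varepsilon_{\Sigma^iA}$, $i\in\mathbb Z$, are bijective form a localising subcategory. It contains $\mathcal P$, so it is all of $\mathsf L$.

In particular, $\mathrm{id}_C$ lies in the image of $\varepsilon_C$. This says that $\mathrm{id}_C$ factors through some $X\in\mathcal P$, so $C$ is a summand of $X$. The theorem is proved. ∎

## 4. Direct summands cannot be omitted

This section is not used in the proof. A. Krause [Kr, Remark 4.3] notes that idempotents fail to split in the related stable category of $\mathbb ZC_6$-lattices. The same group gives a counterexample here, where modules with torsion are also allowed.

**Proposition.** *Let $G=\langle g\rangle$ be cyclic of order $6$. In $\mathsf{StMod}^{\mathrm{cw}}(\mathbb ZG)$, the trivial module $\mathbb Z_{(2)}$ is compact but is not isomorphic to a finitely presented module.*

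*Proof.* By (C), $\mathbb Z\cong\mathbb Z_{(2)}\oplus\mathbb Z_{(3)}$ in this category, so $\mathbb Z_{(2)}$ is compact.

Let $p\in\{2,3\}$. For a finitely generated $\mathbb Z_{(p)}G$-module $Y$, let $\chi(Y)$ be the trace of $g$ on $\mathbb Q\otimes Y$. We claim that $\chi$ is invariant under stable isomorphism.

First let $W$ be finitely generated and weakly injective, and let $\overline W$ be its quotient by the $\mathbb Z$-torsion submodule. Since $W$ is a summand of $IW$, the module $\overline W$ is a summand of the free $\mathbb Z_{(p)}G$-module $I\overline W$. So $\overline W$ is projective. With $\omega$ a primitive cube root of unity,

$$\mathbb Z_{(2)}G\cong\mathbb Z_{(2)}[C_2]\times\mathbb Z_{(2)}[\omega][C_2],\qquad \mathbb Z_{(3)}G\cong\mathbb Z_{(3)}[C_3]\times\mathbb Z_{(3)}[C_3].$$

Each factor has the form $R[C_p]$ with $R$ local of residue characteristic $p$, so it is a local ring. Hence $\overline W$ is a direct sum of copies of these factors. The element $g$ permutes the summands $Rc$, $c\in C_p$, of each factor and fixes none of them. Thus $\chi(W)=0$.

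Now let $f:Y\to Y'$ be a stable isomorphism of finitely generated modules. Then $\operatorname{Cone}f$ is finitely generated and weakly injective. The exact sequence
$$0\to Y\to Y'\oplus IY\to\operatorname{Cone}f\to0$$
gives $\chi(Y)=\chi(Y')$, proving the claim.

Suppose that $X\cong\mathbb Z_{(2)}$ in $\mathsf{StMod}^{\mathrm{cw}}(\mathbb ZG)$ with $X$ finitely presented. Localising gives $X_{(2)}\cong\mathbb Z_{(2)}$ in $\mathsf{StMod}^{\mathrm{cw}}(\mathbb Z_{(2)}G)$ and $X_{(3)}\cong\mathbb Q\cong0$ in $\mathsf{StMod}^{\mathrm{cw}}(\mathbb Z_{(3)}G)$.

By the full faithfulness in (2), the isomorphisms $X_{(2)}\cong\mathbb Z_{(2)}$ and $X_{(3)}\cong0$ are stable isomorphisms. So the trace of $g$ on $\mathbb Q\otimes X$ is both $1$ and $0$, a contradiction. ∎
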